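# Uncountable Degree Spectra of Computable Relations

Claude

*Autonomous unpublished manuscript*

## Abstract

The degree spectrum of a relation $R$ on a computable structure $\mathcal A$ is the set of Turing degrees of the images of $R$ in computable copies of $\mathcal A$. We ask which uncountable sets of degrees are spectra of computable relations. We give a complete answer for structures of computable Scott rank and, on arbitrary structures, for sets which have a hyperarithmetic perfect subset. In particular, every hyperarithmetic set of degrees which contains $\mathbf 0$ and is non-null or non-meager is a degree spectrum. Without a hyperarithmetic perfect subset, the situation changes. Every uncountable $\Sigma^0_3$ set of degrees containing $\mathbf 0$ is still a degree spectrum, but there is a $\Sigma^0_\omega$ set of degrees containing $\mathbf 0$ which is not the spectrum of any relation on any computable structure.

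## 1. Introduction

This paper is about which sets of Turing degrees can be the degree spectrum of a computable relation.

Let $\mathcal A$ be a computable structure and $R$ a relation on its domain. Following Harizanov [Ha87], the *degree spectrum* of $R$ is
$$\operatorname{dgSp}(\mathcal A,R)=\{\deg f(R): f\text{ is an isomorphism from }\mathcal A\text{ onto a computable structure}\}.$$
If $R$ is invariant under automorphisms, this set is countable. Many countable spectra have been built. Harizanov [Ha93] found one with two elements, Khoussainov and Shore [KS98] gave further examples, and Hirschfeldt [Hi01] realized the degrees of any uniformly c.e. family.

Much less is known about uncountable spectra, which were first studied in [Ha91]. Ash, Cholak, and Knight [ACK97] and Harizanov [Ha98] gave conditions under which the spectrum contains every degree. Harizanov and Miller [HM07] realized the degree spectra of non-trivial structures as spectra of relations. These are closed upwards, so the only one containing $\mathbf 0$ is the set of all degrees.

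Harrison-Trainor [HT18] proposed studying spectra on a cone, in order to separate structural behaviour from behaviour produced by diagonalization; see also [DHT24]. He observed that almost no restrictions on spectra are known off a cone. For uncountable spectra the contrast is extreme. On a cone there is just one, consisting of all degrees above the oracle (Remark 4.3). We will show that off a cone nearly anything can happen, and also that there is a restriction which definability does not explain.

We identify a set of degrees with the set of reals having those degrees.

**Definition 1.1.** A set of degrees $\mathcal D$ is *effectively uncountable* if it contains all paths through some hyperarithmetic perfect binary tree. It is *isomorphism-definable* if there are a computable structure $\mathcal M$ and a Turing operator, assigning to every $X\in2^\omega$ a structure $\mathcal M_X$ with domain $\omega$, such that $\mathcal D=\{\deg X:\mathcal M_X\cong\mathcal M\}$.

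The second condition says that $\mathcal D$ is the set of degrees of a set of reals which reduces to one isomorphism class. Every hyperarithmetic set of degrees satisfies it.

**Theorem 1.2.** *For a set of degrees $\mathcal D$, the following are equivalent.*

1. *$\mathcal D$ is uncountable and is the degree spectrum of a computable relation on a computable structure of computable Scott rank.*
2. *$\mathcal D$ is effectively uncountable and is the degree spectrum of a computable relation on a computable structure.*
3. *$\mathcal D$ is effectively uncountable, is isomorphism-definable, and contains $\mathbf 0$.*

*The relation can be taken to be unary and the structure computably categorical.*

**Corollary 1.3.** *Let $\mathcal D$ be a hyperarithmetic set of degrees containing $\mathbf 0$. If $\mathcal D$ is non-null, is non-meager, or contains the cone above a hyperarithmetic degree, then $\mathcal D$ is the degree spectrum of a computable relation.*

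For example, we get a spectrum by adding $\mathbf 0$ to the 1-generic degrees, to the Martin-Löf random degrees, or to the PA degrees. There is also a computable relation which takes every degree except $\mathbf 0'$.

Structures of non-computable Scott rank give more spectra. There are uncountable $\Pi^0_1$ classes with no hyperarithmetic perfect subset, and the next theorem covers their degrees too.

**Theorem 1.4.** *Every uncountable $\Sigma^0_3$ set of degrees containing $\mathbf 0$ is the degree spectrum of a computable relation on a computable structure.*

At this point one might expect every uncountable hyperarithmetic set of degrees containing $\mathbf 0$ to be a spectrum. This is false.

**Theorem 1.5.** *There is an uncountable $\Sigma^0_\omega$ set of degrees containing $\mathbf 0$ which is not the degree spectrum of any relation on any computable structure.*

By Corollary 1.3, this set becomes a spectrum once we add the cone above $\mathbf 0'$. The obstruction is the homogeneity of orbits. We do not have a full characterization of the uncountable spectra which are not effectively uncountable. Theorems 1.4 and 1.5 show that such a characterization must differ from Theorem 1.2.

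Section 2 contains background. In Section 3 we turn orbits of automorphism groups into degree spectra. Sections 4, 5, and 6 prove Theorems 1.2, 1.4, and 1.5, and Section 7 lists some questions. The appendix builds a tree needed in Section 6.

## 2. Preliminaries

### 2.1. Computability Theory

See [Sa90] for hyperarithmetic theory and [Ke95] for descriptive set theory. We write $\mathbf\Sigma^0_k$ and $\mathbf\Pi^0_k$ for the boldface Borel classes. A set has *finite rank* if it is $\mathbf\Sigma^0_k$ for some $k<\omega$. A $\Sigma^0_\omega$ set is a computable union of arithmetical sets.

By the effective forms of inner regularity and the Baire property, a non-null or non-meager hyperarithmetic set contains the paths through a hyperarithmetic perfect tree. So does the cone above a hyperarithmetic degree. Thus Corollary 1.3 follows from Theorem 1.2.

### 2.2. Computable Structure Theory

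Languages are computable and relational, and structures are countably infinite. For a computable structure $\mathcal A$, the following are equivalent (see [AK00]):

- $\mathcal A$ has computable Scott rank;
- the relation "$\bar a$ and $\bar b$ are automorphic" is hyperarithmetic;
- $\mathcal A$ is *relatively hyperarithmetically categorical*: for some computable $\alpha$, every copy $\mathcal B$ is isomorphic to $\mathcal A$ by a map computable from $\mathcal B^{(\alpha)}$.

We also use the last term for hyperarithmetic structures.

**Theorem 2.1** (Ash–Knight [AK90], uniformly relativized). *If $P\subseteq2^\omega$ is hyperarithmetic, there are distinct infinite computable ordinals $\gamma_0,\gamma_1$ and a Turing operator which, given $X$, produces a linear order of type $\gamma_1$ if $X\in P$ and of type $\gamma_0$ otherwise.*

This is why hyperarithmetic sets of degrees are isomorphism-definable.

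**Theorem 2.2** (Nadel [Na74]). *Two tuples in a computable structure which satisfy the same computable infinitary formulas are automorphic.*

A *c.e. structure* has a c.e. domain and uniformly c.e. relations, with equality interpreted as true equality. Given a structure $\mathcal C$, let $W(\mathcal C)$ have three sorts, marked by unary predicates:

- the domain of $\mathcal C$;
- one witness $w$ for each true atomic fact $Q(\bar a)$, attached by a relation $Q^*(w,\bar a)$;
- an infinite set with no structure.

The original relations are omitted. An enumeration of $\mathcal C$ uniformly computes a copy of $W(\mathcal C)$ with domain $\omega$. Conversely, any copy of $W(\mathcal C)$ enumerates a copy of $\mathcal C$. Isomorphisms between copies of $W(\mathcal C)$ restrict to isomorphisms between the associated copies of $\mathcal C$. Any isomorphism of the latter extends, computably in itself and the two copies.

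## 3. Degree Spectra from Automorphism Groups

If $\mathcal A$ is computably categorical, then $\operatorname{dgSp}(\mathcal A,R)$ is the set of degrees in the orbit of $R$ under $\operatorname{Aut}(\mathcal A)$. So our first task is to obtain computable categoricity without losing automorphisms.

**Proposition 3.1.** *For every computable structure $\mathcal A$ there is a computable, computably categorical structure $\widehat{\mathcal A}$, containing the domain $A$ as a computable subset, such that the restrictions to $A$ of the automorphisms of $\widehat{\mathcal A}$ are exactly the automorphisms of $\mathcal A$. If $\mathcal A$ has computable Scott rank, so does $\widehat{\mathcal A}$.*

The idea of coding into the automorphism group of a computably categorical structure is due to Turetsky [Tu20], who coded paths through trees; see also [CR22]. Following a copy by means of temporary labels goes back to Selivanov [Se76] and Goncharov [Go77].

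### 3.1. An Informal Description of the Construction

To follow a potential copy $\mathcal B$, we add an element called the *true probe*, which points to longer and longer initial segments of an enumeration of the structure. We extend the segment only when $\mathcal B$ has caught up. Old segments are then erased by making the corresponding relations total. If $\mathcal B$ is a copy, its true probe traces out an isomorphism, and in the limit no information about the enumeration remains.

If $\mathcal B$ never catches up, the last segment remains. To keep it from restricting the automorphisms, we add *decoys* which point to all the other tuples that look the same.

### 3.2. The Construction

We build a c.e. structure $\mathcal C$ and put $\widehat{\mathcal A}=W(\mathcal C)$. The strategies are the nodes $\sigma\in(\{\infty\}\cup\omega)^{<\omega}$. The language has predicates for $A$ and its complement, and symbols for the relations of $\mathcal A$ and their complements on $A$. For each $\sigma$ it also has unary symbols $P_\sigma$ and $D_{\sigma,n}$, a binary symbol $V_\sigma$, and $(n+1)$-ary symbols $E_{\sigma,n}$, for $n\geq1$.

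The elements of $P_\sigma$ are the probes of $\sigma$. A probe is *dead* if it satisfies some $D_{\sigma,n}$, and *live* otherwise. Put
$$U_\sigma=A\cup\bigcup_{\rho\supseteq\sigma^\frown\infty}P_\rho .$$
The *$n$-type* of a tuple is the set of atomic formulas true of it which use equality or one of the first $n$ relation symbols. Let $(\mathcal B_e)$ list the c.e. structures in this language.

The $n$th *action* of $\sigma$ has four steps. In them, $U_\sigma$ and $n$-types refer to the structure built so far.

1. Form $\bar u_n$ by appending to $\bar u_{n-1}$ the least element of $U_\sigma$ not occurring in it. The tuple $\bar u_0$ is empty, and each $\sigma$ has its own sequence of tuples.
2. Put every live decoy of $\sigma$ into $D_{\sigma,n}$. For every $k\le n$ and $p\in D_{\sigma,k}$, make $V_\sigma(p,\cdot)$ and all $E_{\sigma,m}(p,\cdot)$ with $m<k$ total on $U_\sigma$.
3. If $n=1$, create the true probe. Assign $\bar u_n$ to the true probe. For every other tuple from $U_\sigma$ with the $n$-type of $\bar u_n$, create one decoy and assign that tuple to it.
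4. For each live probe $p$, with tuple $\bar v$, enumerate $E_{\sigma,n}(p,\bar v)$ and, if $n>1$, $E_{\sigma,n-1}(p,\bar v{\restriction}(n-1))$. Enumerate $V_\sigma(p,v)$ for each entry $v$ of $\bar v$. Make $E_{\sigma,m}(p,\cdot)$ total on $U_\sigma$ for all $m\le n-2$.

Each action takes its new elements from a fresh column of $\omega$. After finitely many actions the structure is computable, with a known index, so these steps are effective.

After its $n$th action, $\sigma$ runs a *test* on $\mathcal B=\mathcal B_{|\sigma|}$. For each $q$ enumerated into $P_\sigma^{\mathcal B}$ within $n$ steps, it searches either for a fact saying that $q$ is dead, or for a tuple $\bar v$ satisfying the following conditions.

- **(T1)** $E_{\sigma,n}(q,\bar v)$ holds, and $\bar v$ extends the tuple recorded for $q$ in the previous test, if there is one.
- **(T2)** $\bar v$ has distinct entries and satisfies every formula in the $n$-type of $\bar u_n$.
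- **(T3)** Every atomic fact about $\bar v$ in the first $n$ symbols which $\mathcal B$ enumerates within $n$ steps belongs to that $n$-type.
- **(T4)** If $\mathcal B$ enumerates $V_\sigma(q,v)$ within $n$ steps, then $v$ occurs in $\bar v$.

The test *succeeds* when all of these finitely many searches have halted. The tuples found are recorded.

*Construction.* Begin with $\mathcal A$. At stage $s$, define a node $\delta_s$ of length $s$ recursively. Suppose that $\sigma=\delta_s{\restriction}e$ has acted $n$ times. If $n=0$, or its current test succeeds within $s$ steps, put $\delta_s(e)=\infty$. Otherwise put $\delta_s(e)=n$. Then let every $\sigma$ with $\sigma^\frown\infty\subseteq\delta_s$ act, in order of decreasing length. *End construction.*

### 3.3. Verification

Let $N(\sigma)\le\infty$ be the number of actions of $\sigma$. The structure induced on $U_\sigma$ changes only when a node extending $\sigma^\frown\infty$ acts, and then $\sigma$ acts later in the same stage. This gives the following description of $\mathcal C$.

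- **(a)** For a dead probe $p$ of $\sigma$, each of $V_\sigma(p,\cdot)$ and $E_{\sigma,m}(p,\cdot)$ is empty or total on $U_\sigma$. Which one it is depends only on the $k$ with $p\in D_{\sigma,k}$.
- **(b)** If $N(\sigma)=\infty$, there is exactly one live probe, and all of these relations are total on $U_\sigma$ for it.
- **(c)** If $0<N(\sigma)=n<\infty$, then $E_{\sigma,n}$ is a bijection between the live probes and the tuples from $U_\sigma$ of one fixed $n$-type. The $E$- and $V$-relations of a live probe are exactly those listed in step 4.

The same description holds in every copy of $\mathcal C$.

If a node is visited infinitely often, then exactly one of its immediate successors is. So these nodes form a path, the *true path*.

**Lemma 3.2.** *If $\sigma$ is on the true path and $\mathcal B=\mathcal B_{|\sigma|}\cong\mathcal C$, then $N(\sigma)=\infty$, and there is a computable isomorphism between the structures induced on $U_\sigma$ and $U_\sigma^{\mathcal B}$.*

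*Proof.* Suppose that $N(\sigma)=n<\infty$. Then $n\geq 1$. Each $q\in P^{\mathcal B}_\sigma$ is either dead or has a tuple $\bar v$ as in (c). That tuple satisfies (T2)–(T4). It satisfies (T1) because, when $n>1$, the only tuple related to $q$ by $E_{\sigma,n-1}$ is $\bar v{\restriction}(n-1)$. So the test succeeds and $\sigma$ acts again, a contradiction.

Thus the tuples $\bar u_n$ form an enumeration $u_0,u_1,\dots$ of $U_\sigma$. Let $q$ be the live element of $P_\sigma^{\mathcal B}$. All but finitely many tests record a tuple for $q$. By (T1), these tuples form a computable sequence $v_0,v_1,\dots$ in $U_\sigma^{\mathcal B}$. The map $u_i\mapsto v_i$ is injective and preserves atomic facts by (T2). It reflects them by (T3), and it is onto by (b) and (T4). ∎

**Lemma 3.3.** *Let $\mathcal B\cong\mathcal C$. Let $U$ be either $A$, or $U_\sigma$ for some $\sigma$ with $N(\sigma)=\infty$. Every isomorphism $f:U\to U^{\mathcal B}$ extends to an isomorphism $\mathcal C\to\mathcal B$ which is arithmetical, at a fixed level, in $f$ and an enumeration of $\mathcal B$. If $U=U_\sigma$, $\mathcal B$ is c.e., and $f$ is computable, then the extension is computable.*

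*Proof.* We define $f$ on each $P_\rho$ outside $U$. Match $D_{\rho,k}$ with $D_{\rho,k}^{\mathcal B}$ in order of enumeration; these sets have the same size. If $N(\rho)=\infty$, match the two live probes.

If $0<N(\rho)=n<\infty$, only finitely many $P_\tau$ with $\tau\supseteq\rho^\frown\infty$ are non-empty, and each such $\tau$ acts finitely often. By induction on their number, $f$ is already an isomorphism $U_\rho\to U_\rho^{\mathcal B}$. Send the live probe with tuple $\bar v$ to the live probe with tuple $f(\bar v)$. By (a)–(c), the resulting map is an isomorphism. Its definition is arithmetical in the given data.

For the last assertion, note that a node $\rho\not\supseteq\sigma^\frown\infty$ with $N(\rho)=\infty$ must be an initial segment of $\sigma$. Fix, as finite information, the images of the live probes of these nodes and the values $N(\tau)$ for $\tau\subseteq\sigma$. It remains to compute $N(\rho)$ for the other nodes $\rho\not\supseteq\sigma^\frown\infty$.

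Such a node extends $\tau^\frown o$ for some $\tau\subseteq\sigma$ and $o\ne N(\tau)$. If $N(\tau)$ is finite, $\rho$ is never visited after the last action of $\tau$. Otherwise, $\rho$ is never visited after action $o+1$ of $\tau$. In either case we can wait for that action and read off $N(\rho)$. ∎

*Proof of Proposition 3.1.* By Lemmas 3.2 and 3.3, every c.e. copy of $\mathcal C$ is computably isomorphic to $\mathcal C$. So $W(\mathcal C)$ is computably categorical. Automorphisms of $\mathcal C$ restrict to automorphisms of $\mathcal A$, and Lemma 3.3 with $U=A$ and $\mathcal B=\mathcal C$ gives the converse. Lemma 3.3 with $U=A$ and arbitrary $\mathcal B$ shows that relative hyperarithmetic categoricity is preserved. ∎

We will use Proposition 3.1 in the following form.

**Corollary 3.4.** *Let $\mathcal H$ be a hyperarithmetic structure with computable domain, and let $R$ be a computable subset of its domain. Then*
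$$\{\deg g(R):g\in\operatorname{Aut}(\mathcal H)\}$$
*is the degree spectrum of a computable unary relation on a computably categorical structure. If $\mathcal H$ is relatively hyperarithmetically categorical, this structure has computable Scott rank.*

*Proof.* Apply Theorem 2.1 to the atomic diagram of $\mathcal H$. To each pair of a relation symbol $Q$ and a tuple $\bar a$, attach a computable linear order which has type $\gamma_1$ if $Q(\bar a)$ holds and type $\gamma_0$ otherwise. Omit the relations of $\mathcal H$.

The result is a computable structure whose automorphisms induce exactly $\operatorname{Aut}(\mathcal H)$. A fixed iterate of the jump of any copy recovers a copy of $\mathcal H$ and computes isomorphisms between attached orders of the same type. So relative hyperarithmetic categoricity is preserved. Now apply Proposition 3.1. ∎

## 4. Effectively Uncountable Degree Spectra

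We prove Theorem 1.2, beginning with the two necessary conditions.

**Lemma 4.1.** *The degree spectrum of a computable relation $R$ on a computable structure $\mathcal A$ is isomorphism-definable.*

*Proof.* Add symbols for the complements of all the relations of $(\mathcal A,R)$, and let $\mathcal M$ be the result of applying $W$. Given $X=0^e1Y$, enumerate a structure on $\omega$ by reading the relations of $\mathcal A$ and their complements from the $e$th partial computable function, and reading $R$ and its complement from $Y$. Given $X=0^\omega$, enumerate no facts. Apply $W$ to obtain $\mathcal M_X$.

Then $\mathcal M_X\cong\mathcal M$ exactly when $X=0^e1Y$, the index $e$ gives a computable copy of $\mathcal A$, and $Y$ is an isomorphic image of $R$ in that copy. ∎

**Lemma 4.2.** *If $\mathcal A$ has computable Scott rank, $R$ is computable, and $\operatorname{dgSp}(\mathcal A,R)$ is uncountable, then it is effectively uncountable.*

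*Proof.* There are countably many computable copies, so the orbit of $R$ is uncountable. Hence no tuple $\bar c$ has a stabilizer which fixes $R$. In other words, for every $\bar c$ there are $\bar a\in R$ and $\bar b\notin R$ which are automorphic over $\bar c$.

Using the orbit relation as an oracle, build finite maps $p_\tau$, for $\tau\in2^{<\omega}$, each of which extends to an automorphism. Given $p_\tau$ with domain $\bar c$, choose $\bar a,\bar b$ as above. Choose extensions $p_{\tau0},p_{\tau1}$ with $p_{\tau0}(\bar a)=p_{\tau1}(\bar b)$, each having the first $|\tau|$ elements in its domain and range. Each $g_X=\bigcup_np_{X\restriction n}$ is an automorphism, and $X\mapsto g_X(R)$ is a continuous injection with a hyperarithmetic code. ∎

**Remark 4.3.** For any $(\mathcal A,R)$ in which $R$ has an uncountable orbit, this injection is computable from any oracle computing $(\mathcal A,R)$ and the orbit relation of $\mathcal A$. So, on a cone of $\mathbf d$, the relativized spectrum of [HT18] consists of all degrees above $\mathbf d$.

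*Proof of Theorem 1.2.* The two lemmas give $(1)\Rightarrow(2)\Rightarrow(3)$. Assume (3). Fix an operator $X\mapsto\mathcal M_X$ and a structure $\mathcal M$ witnessing isomorphism-definability. Fix a continuous injection $q:2^\omega\to\mathcal D$ with a hyperarithmetic code.

We may assume that the operator is injective. To arrange this, add to $\mathcal M_X$ an infinite sort carrying the unary predicate $X\oplus\overline X$. Add to $\mathcal M$ an infinite sort carrying an infinite, coinfinite predicate.

Identify the space of structures with domain $\omega$ in this language with $2^\omega$. The group $S_\infty$ acts on it, and the operator is a computable injection $\iota:2^\omega\to2^\omega$. The orbit of $\mathcal M$ will generally contain unwanted degrees. We remove them by placing the whole space differently inside $3^\omega$.

Define $h:2^\omega\to3^\omega$ as follows. Put $h(\iota(X))=X$. If $x\notin\operatorname{ran}\iota$, let $n$ be largest such that $x{\restriction}n=\iota(X){\restriction}n$ for some $X$. Let $\tau$ be the lexicographically least value of $X{\restriction}n$ among these $X$, and put
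$$h(x)=\tau^\frown2^\frown q(x).$$

The map $h$ is injective. It is continuous off $\operatorname{ran}\iota$, where $n$ and $\tau$ are locally constant. To check continuity at $\iota(X)$, fix $k$. By compactness there is $m\ge k$ such that $\iota(Y){\restriction}m=\iota(X){\restriction}m$ implies $Y{\restriction}k=X{\restriction}k$. Then $h(x)$ extends $X{\restriction}k$ whenever $x$ extends $\iota(X){\restriction}m$. So $h$ is a continuous injection with a hyperarithmetic code, and
$$\{\deg h(x):x\cong\mathcal M\}=\mathcal D.\tag{4.1}$$

Let $(O_u)_{u\in U}$ be a computable list of the clopen subsets of $3^\omega$ in which each appears infinitely often. For $y\in3^\omega$, put $R_y=\{u:y\in O_u\}$, so that $R_y\equiv_Ty$.

Let $\mathcal H$ have two sorts, $\omega$ and $U$. For each quantifier-free formula $\varphi$, give it a relation which holds of $(u,\bar a)$ when
$$h^{-1}(O_u)=\{x:x\models\varphi(\bar a)\}.$$
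This structure is hyperarithmetic. Every clopen subset of $2^\omega$ is defined by some $\varphi(\bar a)$, and it equals $h^{-1}(O_u)$ for infinitely many $u$. A pair of permutations $(\pi,g)$ of the two sorts is therefore an automorphism exactly when
$$h^{-1}(O_{g(u)})=\pi\cdot h^{-1}(O_u)\quad\text{for all }u,$$
and every $\pi\in S_\infty$ occurs in such a pair. For such a pair, $g(R_{h(x)})=R_{h(\pi\cdot x)}$.

Since $\mathbf 0\in\mathcal D$, there is a computable $X$ with $\mathcal M_X\cong\mathcal M$. The orbit of the computable set $R_X$ is $\{R_{h(x)}:x\cong\mathcal M\}$. By (4.1), its set of degrees is $\mathcal D$.

Finally, given a copy of $\mathcal H$, any bijection between the first sorts extends to an isomorphism. The extension is found arithmetically in the two structures, by matching elements of the second sorts which satisfy corresponding relations. So $\mathcal H$ is relatively hyperarithmetically categorical, and Corollary 3.4 gives (1). ∎

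## 5. $\Sigma^0_3$ Sets of Degrees

In this section, the absence of a hyperarithmetic perfect subset will itself supply the automorphisms we need. We use two classical facts.

First, the Cantor–Bendixson derivatives of a $\Pi^0_1$ class reach the perfect kernel by stage $\omega_1^{CK}$, and those at computable stages have hyperarithmetic trees (Kreisel [Kr59]). Second, a non-empty countable compact metric space is determined up to homeomorphism by the largest rank of a point and the number of points of that rank (Mazurkiewicz–Sierpiński [MS20]).

*Proof of Theorem 1.4.* Let $\mathcal D$ be as in the theorem. By Theorem 1.2, we may assume that it is not effectively uncountable.

Adjoining least witnesses gives a $\Pi^0_1$ subset of $\omega^\omega$ whose set of degrees is $\mathcal D$ (see [JM69]). Code $f$ by $0^{f(0)}10^{f(1)}1\cdots$. The resulting computable binary tree $T$ has, besides these codes, only computable paths. As $\mathbf 0\in\mathcal D$, the set of degrees of $[T]$ is $\mathcal D$. Put
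$$K=[T]\cup\{\tau^\frown2^\frown Z:\tau\in T,\ Z\in[T]\}.$$
This is a $\Pi^0_1$ class with the same degrees. Since $[T]$ is uncountable, the perfect kernel $K^\infty$ contains $[T]$. So the set of degrees of $K^\infty$ is also $\mathcal D$.

Call a clopen subset of $K$ *large* if it meets $K^\infty$. A large set has points of every computable Cantor–Bendixson rank. Otherwise one of its derivatives at a computable stage would be a hyperarithmetic perfect set. A clopen set which is not large is countable, and its points have computable rank. It follows that every large set contains a clopen copy of every countable clopen subset of $K$.

Say that two clopen sets *match* if both are large, or both are countable and they are homeomorphic. If $V$ and $V'$ match, every partition of $V$ into two clopen pieces is matched by a partition of $V'$. For countable $V$, use a homeomorphism. If both pieces are large, split the kernel of $V'$. If just one piece is countable, use the previous paragraph. A back-and-forth argument on the clopen algebras now shows that all large sets are homeomorphic.

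Given $y,y'\in K^\infty$, choose clopen neighbourhoods $K=V_0\supseteq V_1\supseteq\cdots$ shrinking to $y$, with each $V_i\setminus V_{i+1}$ large. Do the same for $y'$. Homeomorphisms between corresponding differences combine into a homeomorphism of $K$ taking $y$ to $y'$. So $K^\infty$ is a single orbit of the homeomorphism group of $K$.

With $O_u$ and $R_y$ as in Section 4, let $\mathcal H$ be $U$ with the relation $O_u\cap K\subseteq O_v\cap K$. By Stone duality, each automorphism of $\mathcal H$ induces a homeomorphism of $K$. Every homeomorphism is induced in this way, because each clopen set has infinitely many codes. For a computable $y\in K^\infty$, the orbit of $R_y$ is therefore $\{R_z:z\in K^\infty\}$. Apply Corollary 3.4. ∎

## 6. A Hyperarithmetic Set Which Is Not a Degree Spectrum

### 6.1. A Restriction on Degree Spectra

**Definition 6.1.** A set $P\subseteq2^\omega$ is *tame* if there is $k<\omega$ such that $P\cap S$ is $\mathbf\Sigma^0_k$ for every hyperarithmetic $S\subseteq2^\omega$.

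In the next proposition the bound $k$ may depend on $n$.

**Proposition 6.2.** *Suppose that the degree spectrum of a computable relation is the set of degrees of $\bigcup_nP_n$, where each $P_n$ is tame. Then the spectrum has finite rank.*

*Proof.* Let the relation be $R$ on $\mathcal A$. Let $G=\operatorname{Aut}(\mathcal A)$, and let $O=\{Z:(\mathcal A,Z)\cong(\mathcal A,R)\}$ be the orbit of $R$. The sets
$$E_{n,i,j}=\{Z:\Phi_i(Z)\in P_n\text{ and }\Phi_j(\Phi_i(Z))=Z\}$$
cover $O$. They are tame, since Turing functionals are continuous on their $\Pi^0_2$ domains and pull hyperarithmetic sets back to hyperarithmetic sets. By the Baire category theorem, one of them, say $E$, contains $g(R)$ for a non-meager set of $g\in G$.

Let $t_{\bar a}$ be the conjunction of all computable infinitary formulas true of $\bar a$ in $(\mathcal A,R)$. By Theorem 2.2, a Scott sentence for $(\mathcal A,R)$ is
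$$t_\varnothing\wedge\bigwedge_{\bar a}\forall\bar x\Big(t_{\bar a}(\bar x)\to\bigwedge_b\exists y\,t_{\bar ab}(\bar x,y)\wedge\forall y\bigvee_bt_{\bar ab}(\bar x,y)\Big).$$
So $O$ is built from hyperarithmetic sets by finitely many layers of countable unions and intersections. As $E$ is tame, $O\cap E$ has finite rank. Now
$$O=\{Z:g(Z)\in O\cap E\text{ for a non-meager set of }g\in G\}.$$
This Vaught transform preserves each class $\mathbf\Sigma^0_k$ [Va74], so $O$ has finite rank.

The images of $R$ in any one computable copy form the image of $O$ under a homeomorphism of the ambient space. Taking the union over the countably many copies, and closing under Turing equivalence, leaves the rank finite. ∎

### 6.2. Tame Sets of High Rank

We need hyperarithmetic tame sets of arbitrarily high finite rank. An *embedding* between subtrees of $\omega^{<\omega}$ is a map $\theta$ with $\theta(\varnothing)=\varnothing$ and $\theta(\sigma^\frown i)\supseteq\theta(\sigma)^\frown i$. It induces a homeomorphism from the paths of its domain onto a closed set of paths. The following is proved in the appendix.

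**Proposition 6.3.** *There is a co-c.e. tree $Q\subseteq\omega^{<\omega}$ such that $\omega^{<\omega}$ embeds into $Q$, and every hyperarithmetic subset of $\omega^\omega$ meets $[Q]$ in a relatively clopen set.*

**Lemma 6.4.** *Uniformly in $n\ge2$, there is an arithmetical tame set $P_n$ which is not $\mathbf\Pi^0_{n-1}$.*

*Proof.* We hide the paths of $Q$ behind $n$ limits. Computably list the strings of lengths $1,\dots,n$ as $s_0,s_1,\dots$, without repetition. Do this so that $s_i(0)\le i$ and every string comes after its non-empty proper initial segments.

A *marking* consists of a set $D\subseteq\omega$ and finite sets $F_0,F_1,\ldots\subseteq\omega$. It labels the strings of lengths $1,\dots,n+1$ by
$$\lambda(\langle j\rangle)=D(j),\qquad\lambda(s_i^\frown j)=\lambda(s_i)+F_i(j)\pmod2.$$
The *row* of $s_i$ is the sequence $(\lambda(s_i^\frown j))_j$. The *display* of the marking is $\lambda{\restriction}\omega^{n+1}$, viewed as an element of $2^\omega$. Each $\lambda(s_i)$ is the limit of its row, so a marking can be recovered arithmetically from its display.

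Identify natural numbers with *blocks*, that is, non-empty finite sequences of finite sets. Each $f\in\omega^\omega$ gives a marking: concatenate its blocks to obtain $F_0,F_1,\dots$, and let $D$ be the set of positions where a block ends. This is a bijection onto the markings with $D$ infinite. Let $c(f)$ be the display. Then $c$ is a computable injection whose range and inverse are arithmetical.

Put $P_n=c([Q])$. This set is arithmetical, uniformly in $n$. If $S$ is hyperarithmetic, then $P_n\cap S$ is the image under $c$ of the closed set $[Q]\cap c^{-1}(S)$. Its rank has a finite bound depending only on $n$, so $P_n$ is tame.

For the lower bound, fix an embedding $\theta:\omega^{<\omega}\to Q$ and consider two Polish spaces of markings. The first consists of the markings given by $\theta(g)$ for $g\in\omega^\omega$. All its displays lie in $P_n$. The second consists of all markings with $D=\varnothing$. None of its displays lies in $P_n$.

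A *condition* $p$ of length $|p|=m$ specifies $D{\restriction}m$ and $F_0,\dots,F_{m-1}$. It determines the label and row of $s_i$ for every $i<m$. In the first space we use the conditions given by the strings $\theta(\sigma)$, and in the second all conditions with $D{\restriction}m$ empty. In each case they form a basis.

For conditions from either space, write $p\le_rq$ if, whenever $i<|p|$ and $|s_i|\ge r$, we have $i<|q|$ and $s_i$ has the same row in $p$ and $q$. This relation persists when $q$ is extended.

**Claim 1.** *If $1\le r<n$ and $p\le_rq$, then $p$ has an extension $p'$ in its own space with $q\le_{r+1}p'$.*

Choose $m>|p|,|q|$. On $[|p|,m)$, let $D$ be $0\cdots01$ if $p$ is in the first space, and $0\cdots0$ if it is in the second. Define the new sets $F_i$ in order:

- If $|s_i|>r$ and $i<|q|$, copy $F_i$ from $q$.
- If $|s_i|=r$, choose $F_i$ so that the finitely many children $s_j$ of $s_i$ with $j<|q|$ get the labels they have in $q$.
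- Otherwise put $F_i=\varnothing$.

We check by induction on length that every $s_j$ with $j<|q|$ and $|s_j|>r$ has its label and row from $q$. Let $s_i$ be its parent. The label of $s_j$ is correct by $p\le_rq$ if $i<|p|$, by the choice of $F_i$ if $i\ge|p|$ and $|s_i|=r$, and by induction otherwise. The row of $s_j$ is then correct by $p\le_rq$ if $j<|p|$, and by the choice of $F_j$ otherwise.

In the second space we are done. In the first, we have appended one block $b$ to $p=\theta(\sigma)$, and we take $p'=\theta(\sigma^\frown b)$. This proves Claim 1.

Say that $p$ *forces* $S$ if the display lies in $S$ for comeagerly many markings extending $p$ in its space.

**Claim 2.** *Let $1\le k<n$ and let $S$ be $\mathbf\Pi^0_k$. If $p\le_{n-k}q$ and $p$ forces $S$, then $q$ forces $S$.*

Suppose that $q$ does not force $S$. If $k=1$, some extension $q'$ of $q$ specifies enough rows of strings of length $n$ to put the display outside $S$. Claim 1 gives an extension $p'$ of $p$ with $q'\le_np'$. Every display extending $p'$ is then outside $S$, a contradiction.

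If $k>1$, some extension $q'$ of $q$ forces a $\mathbf\Pi^0_{k-1}$ set disjoint from $S$. Claim 1 gives an extension $p'$ of $p$ with $q'\le_{n-k+1}p'$. By induction, $p'$ forces that set, which is again a contradiction. This proves Claim 2.

The empty conditions of the two spaces are related by $\le_1$. The first forces $P_n$ and the second does not. So $P_n$ is not $\mathbf\Pi^0_{n-1}$. ∎

*Proof of Theorem 1.5.* Fix an arithmetically coded continuous injection $\kappa:2^\omega\to2^\omega$ whose values are pairwise Turing incomparable. For example, use a perfect tree of pairwise mutually 1-generic reals. Put $P=\bigcup_{n\ge2}0^n1^\frown P_n$, and let $\mathcal D$ consist of $\mathbf 0$ and the degrees of the members of $\kappa(P)$.

The set $\mathcal D$ is $\Sigma^0_\omega$. Since $\kappa^{-1}(\mathcal D)=P$, it does not have finite rank; in particular it is uncountable. On the other hand, $\mathcal D$ is the set of degrees of a countable union of tame sets, namely $\{0^\omega\}$ and the sets $\kappa(0^n1^\frown P_n)$. By Proposition 6.2, it is not the spectrum of a computable relation. A relation whose spectrum contains $\mathbf 0$ has a computable image in some computable copy, so $\mathcal D$ is not the spectrum of any relation. ∎

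## 7. Further Questions

The case left open is that of uncountable sets with no hyperarithmetic perfect subset. By Lemma 4.2, they can occur only on structures of non-computable Scott rank. Our counterexample uses a limit level of the Borel hierarchy, so there is a gap between Theorems 1.4 and 1.5.

**Question 7.1.** Is every uncountable arithmetical set of degrees containing $\mathbf 0$ a degree spectrum? What about $\Sigma^0_4$ sets?

In Theorem 1.2 we used the perfect set to hold the part of the orbit that we could not control. A cone with an arbitrary base might serve the same purpose.

**Question 7.2.** Is every hyperarithmetic set of degrees which contains $\mathbf 0$ and some cone a degree spectrum?

## Appendix. Jump Inversion for Trees

We prove Proposition 6.3. The method is Harrington's, from his unpublished solution to McLaughlin's conjecture [Hr76]; see Gerdes [Ge10] for an exposition. It was used with non-standard ordinals in [FFT10]. We give a full proof because we need to keep track of embeddings.

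Let $T^X_{k,e}$ be the tree of strings having no initial segment of length greater than $k$ in $W_e^X$. It contains every string of length at most $k$. A *$k$-embedding* is an embedding which fixes these strings. It is *onto* if it induces a surjection on paths.

**Lemma A.1.** *From $k,e$ we can compute $e'$ such that, for every $X$, there is an $X'$-computable $k$-embedding $\theta$ of $T^{X'}_{k,e}$ onto $T^X_{k,e'}$ with $(X\oplus\theta(g))'\le_TX'\oplus g$ for every path $g$. The indices of $\theta$ and of the reduction are computable from $k,e$.*

*Proof.* By delaying the removal of nodes, enlarge $T^{X'}_{k,e}$ to an $X'$-computable tree $S$ with the same paths. Let $(S_s)$ be an $X$-computable approximation to $S$. Let $(\sigma_s)_{s\ge1}$ list each string of length greater than $k$ infinitely often, with the entries of $\sigma_s$ less than $s$. Say that $\rho$ *halts $j$* if $\Phi_j^{X\oplus\rho}(j)$ converges within $|\rho|$ steps.

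*Construction.* Begin with $T=\omega^{\le k+1}$, and with $\theta$ the identity on $\omega^{\le k}$. At stage $s$, write $\sigma=\sigma_s=\tau^\frown i$ and $j=|\sigma|-k-1$. Carry out whichever of the following applies.

1. If $\sigma\notin S_s$, make $\theta$ undefined on $\sigma$ and its extensions.
2. If $\sigma\in S_s$, $\theta(\tau)$ is defined, and $\theta(\sigma)$ is not, put $\theta(\sigma)=\theta(\tau)^\frown i^\frown s$.
3. Suppose that $\sigma\in S_s$, and that $\theta(\sigma)$ is defined and does not halt $j$. If some $\rho\supseteq\theta(\sigma)$ in $T$, with length and entries less than $s$, halts $j$, then put $\theta(\sigma)=\rho^\frown s$ and make $\theta$ undefined on the proper extensions of $\sigma$.

Whenever a value is assigned, add it and all its immediate successors to $T$. *End construction.*

A string of length greater than $k+1$ can be added only at a stage equal to one of its last two entries. So $T$ is an $X$-computable tree, and this gives $e'$. At each stage $\theta$ is an embedding on its domain. By induction on length, $\theta(\sigma)$ reaches a final value for $\sigma\in S$, and it is eventually undefined for $\sigma\notin S$. The limit is an $X'$-computable $k$-embedding.

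To see that it is onto, suppose that $f\in[T]$ extends $\theta(\tau)^\frown i$, where $\tau\in S$ and $|\tau|\ge k$. When $\theta(\tau)$ received its final value, $\theta(\tau)^\frown i$ had no proper extensions in $T$. Indeed, before stage $s$, a string in $T$ of length greater than $k+1$ can contain $s$ only as its last entry.

From then on, only actions for extensions of $\tau^\frown i$ add strings above $\theta(\tau)^\frown i$. Each action adds strings of bounded length, and they extend the current value of $\theta(\tau^\frown i)$. Since $f$ is infinite, $\tau^\frown i\in S$ and $f$ extends its final value. By induction, $f=\theta(g)$ for some $g\in[S]$.

Finally, by step 3, $j\in(X\oplus\theta(g))'$ exactly when $\theta(g{\restriction}(k+j+1))$ halts $j$. ∎

Fix a Harrison order $(\omega,\prec)$ [Hs68]. This is a computable linear order whose well-founded part has type $\omega_1^{CK}$ and is not $\Sigma^1_1$. Call the elements of that part *standard*. For standard $a$, define
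$$H_a(Y)=\Big(Y\oplus\bigoplus_{b\prec a}H_b(Y)\Big)'.$$
These operators uniformly preserve Turing reductions. For each hyperarithmetic $S\subseteq\omega^\omega$ there is a standard $a$ such that $H_a(f)$ uniformly decides whether $f\in S$.

Also define $J_a(X)$ for standard $a$. Put $X_0=X$. Put $X_{n+1}=J_n(X_n)$ if $n\prec a$, and $X_{n+1}=X_n$ otherwise. Then let $X_\omega=\bigoplus_nX_n$ and $J_a(X)=X_\omega'$. One fixed reduction computes $X$ from $J_a(X)$, so $X_n$ uniformly computes $X_0,\dots,X_n$.

By the recursion theorem, we define total computable index functions $I(a,k,e)$ and $e_n=e_n(a,k,e)$ for all $a$, standard or not. Let $e'$ be given by Lemma A.1. Put $d_n=I(n,k+n+1,e_{n+1})$ if $n\prec a$, and $d_n=e_{n+1}$ otherwise.

The index $e_n$ describes, relative to its oracle $X_n$, the following tree $Q_n=T^{X_n}_{k+n,e_n}$. Start with $T^{X_n}_{k+n+1,d_n}$. Remove every string of length greater than $k+n$ having an initial segment $\tau$, with $k<|\tau|\le k+n$, which enters $W_{e'}^{X_\omega}$ by a computation using only $X_0,\dots,X_n$. Put $I(a,k,e)=e_0$.

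**Lemma A.2.** *For standard $a$, there is a $J_a(X)$-computable $k$-embedding $\theta$ of $T^{J_a(X)}_{k,e}$ onto $T^X_{k,I(a,k,e)}$ such that $H_a(X\oplus\theta(g))\le_TJ_a(X)\oplus g$ for every path $g$. All indices are uniform in $a,k,e$.*

*Proof.* We use effective transfinite induction. For each $n$ we have a $(k+n+1)$-embedding $\theta_n$ of $Q_{n+1}$ onto $T^{X_n}_{k+n+1,d_n}$. It is the identity if $n\not\prec a$. Let $S=T^{X_\omega}_{k,e'}$. For $\sigma\in S$, put
$$\theta^m(\sigma)=\theta_m\circ\cdots\circ\theta_{n-1}(\sigma),$$
where $n\ge m$ and $k+n\ge|\sigma|$. Here $\sigma\in Q_n$ because of its length. Each intermediate value $\theta_l\circ\cdots\circ\theta_{n-1}(\sigma)$ agrees with $\sigma$ on its first $k+l$ entries, so it is not removed from $Q_l$. The result does not depend on $n$. Thus $\theta^m$ is an $X_\omega$-computable embedding of $S$ into $Q_m$, and $\theta^0$ is a $k$-embedding.

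To see that $\theta^0$ is onto, take $f_0\in[Q_0]$. Successively choose $f_{n+1}\in[Q_{n+1}]$ with $\theta_n(f_{n+1})=f_n$. The paths $f_n$ and $f_{n+1}$ agree on their first $k+n+1$ entries, so they converge to some $f$. If an initial segment of $f$ were outside $S$, then $f_n\notin[Q_n]$ for large $n$. So $f\in[S]$, and $\theta^m(f)=f_m$ for all $m$.

Uniformly in $m$, we have $X_m\oplus f_m\le_TX_{m+1}\oplus f_{m+1}\le_TX_\omega\oplus f$. Hence, uniformly in $b\prec a$,
$$H_b(X\oplus f_0)\le_TH_b(X_b\oplus f_b)\le_TX_{b+1}\oplus f_{b+1}\le_TX_\omega\oplus f.$$
So $H_a(X\oplus f_0)\le_T(X_\omega\oplus f)'$. Now compose $\theta^0$ with the embedding onto $S$ given by Lemma A.1 for the oracle $X_\omega$. ∎

**Lemma A.3.** *If $a$ is non-standard and $b$ is standard, then $f\mapsto H_b(X\oplus f)$ is continuous on $[T^X_{k,I(a,k,e)}]$, for all $X,k,e$.*

*Proof.* We use induction on the number of non-standard $c\prec a$ with $c<b$ as natural numbers. Let $c$ be the numerically least non-standard element with $c\prec a$. The oracles $X_n$ and trees $Q_n$ are defined for $n\le c$, and Lemma A.2 gives the embeddings $\theta_n$ for $n<c$.

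So each $f\in[Q_0]$ determines paths $f_n\in[Q_n]$ for $n\le c$. They depend continuously on $f$, and $X\oplus f\le_TX_n\oplus f_n$ by reductions independent of $f$.

If $b<c$, then $H_b(X\oplus f)$ is computed from $X_{b+1}\oplus f_{b+1}$ by a fixed reduction, as above, and we are done. If $c<b$, the induction hypothesis applies to $c$ and the tree $T^{X_c}_{k+c+1,d_c}\supseteq Q_c$. It shows that $H_b(X_c\oplus f_c)$ is continuous in $f_c$, and hence that $H_b(X\oplus f)$ is continuous in $f$. ∎

*Proof of Proposition 6.3.* Let $e$ be an index which enumerates nothing, and put $Q^a=T^\varnothing_{0,I(a,0,e)}$. The set of $a$ such that $\omega^{<\omega}$ embeds into $Q^a$ is $\Sigma^1_1$. By Lemma A.2 it contains every standard $a$, so it also contains a non-standard $a$. Take $Q=Q^a$ for such an $a$. By Lemma A.3, every $H_b$ with $b$ standard is continuous on $[Q]$. Thus every hyperarithmetic set meets $[Q]$ in a relatively clopen set. ∎
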